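\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.7cm]{geometry}

\newcommand\RR{\mathbb R}
\newcommand\CC{\mathbb C}
\newcommand\ZZ{\mathbb Z}
\newcommand\NN{\mathbb N}
\newcommand\QQ{\mathbb Q}
\newcommand\fu{\mathfrak u}
\newcommand\fm{\mathfrak m}
\newcommand\fn{\mathfrak n}
\newcommand\fl{\mathfrak l}
\newcommand\fc{\mathfrak c}
\newcommand\cD{\mathcal D}
\newcommand\cH{\mathcal H}
\newcommand\cP{\mathcal P}
\newcommand\cS{\mathcal S}
\newcommand\cV{\mathcal V}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\ph{\varphi}
\newcommand\eps{\varepsilon}
\newcommand\Osc{{\rm Osc}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Ind}{Ind}
\newcommand{\benur}{\begin{enumerate}[label=$(\roman*)$]\itemsep=0pt}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
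\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\title{Spectra of Compact Quotients\\ of Solvable Lorentzian Symmetric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper deals with the spectral theory of compact locally-symmetric Lorentzian manifolds. We consider all such manifolds $M$ whose local model has a solvable transvection group. They include the compact quotients of Cahen--Wallach spaces and the compact flat Lorentzian manifolds. On a finite cover of $M$, we compute the spectral resolution of the wave operator. It follows that $M$ has no singular continuous spectrum, and that $L^2(M)$ is spanned by eigenfunctions if and only if a finite cover of $M$ has a timelike Killing field. Solvability is essential: in every dimension $\ge4$, we construct compact locally-symmetric Lorentzian manifolds with singular continuous spectrum. From dimension five on, this part of the spectrum can be the whole real line.
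\end{abstract}

{\small\tableofcontents}

\section{Introduction}
Let $X$ be a pseudo-Riemannian symmetric space and let $\Gamma$ be a group of isometries that acts freely, properly discontinuously and cocompactly on $X$. The Laplace--Beltrami operator $\Box$ of the compact quotient $M=\Gamma\backslash X$ is a symmetric operator in $L^2(M)$. If it is essentially self-adjoint, then $L^2(M)$ splits into a pure point, an absolutely continuous and a singular continuous part. In the Riemannian case only the first part is present. For an indefinite metric, $\Box$ is not elliptic, and compactness of $M$ excludes none of the three.

To find the spectral resolution of $\Box$ is a central problem in the analysis on such quotients. For semisimple $X$, it has been studied in depth. Kassel and Kobayashi constructed eigenvalues that are stable under deformations of $\Gamma$~\cite{KK1}, and they proved that $L^2(M)$ is spanned by eigenfunctions for large classes of standard quotients~\cite{KK2}. In \cite[Chapter~1]{KK2} they ask in general about self-adjointness, about the existence of eigenvalues and about the density of smooth functions in the eigenspaces. Mehdi and Olbrich~\cite{MO} analysed standard quotients further and discovered compact examples with absolutely continuous spectrum. Much less is known if $X$ is \emph{solvable}, by which we mean that its transvection group is solvable. Fischer and Kath~\cite{FK} treated the quotients of the four-dimensional oscillator group $\Osc_1$ by its lattices, continuing work of Brezin~\cite{Br}, and Kath and Kraus~\cite{KKr} studied Dirac operators on such quotients. These manifolds are homogeneous, and $\Box$ is minus a Casimir operator. Hence there is a basis of eigenfunctions from the outset.

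The solvable case is of particular importance in Lorentzian geometry, where $\Box$ is the wave operator. Indeed, all indecomposable Lorentzian symmetric spaces of non-constant curvature are solvable. The simply-connected ones are the Cahen--Wallach spaces~\cite{CW}. Kath and Olbrich~\cite{KO} showed that they have a rich supply of compact quotients. Most of these are not homogeneous, and the approach of~\cite{FK} does not apply to them. Here we determine the spectral resolution for the compact quotients of \emph{all} solvable Lorentzian symmetric spaces, up to finite covers. We also show that an additional type of spectrum appears if solvability is dropped.

Let us describe the spaces more closely. A simply-connected solvable Lorentzian symmetric space $X$ has a parallel lightlike vector field $Z$, and $X$ is foliated by the null hypersurfaces orthogonal to $Z$. With the exception of one family of flat manifolds, a subgroup of finite index of $\Gamma$ is a lattice in a group $L=U\rtimes\ZZ$ or $L=U\rtimes\RR$. Here $U$ is a subgroup of a Heisenberg group and acts simply transitively on each null hypersurface. This structure is essentially known~\cite{GM,HKMZ,KO}. In Section~\ref{S4} we derive it in the form we need. The group $U$ has a companion $U'$, which commutes with $U$ and has the same orbits. In general, $U'$ does not act on $M$. Nevertheless, it governs the spectrum.

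In Section~\ref{S5} we decompose $L^2(M)$ according to the right regular representation of $L$. On the summands on which $Z$ vanishes, $\Box$ is the multiplication by an explicit analytic function. On the other summands, the wave equation becomes a Schr\"odinger equation with a quadratic Hamiltonian. Its monodromy is a metaplectic operator, which is determined up to a phase by the action of $L$ on $U'$. This yields a criterion that tells us which summands are absolutely continuous, and a formula for the eigenvalues on the remaining ones. In particular, there is never singular continuous spectrum. We will see that an arbitrarily small deformation of a quotient from~\cite{FK} can turn all summands with $Z\ne0$ into continuous spectrum. We will also meet a compact quotient whose only eigenvalue is zero.

The computation leads to a rigidity result, which we prove in Section~\ref{S6}: \emph{$L^2(M)$ is spanned by eigenfunctions if and only if a finite cover of $M$ has a timelike Killing field.} In this case $X$ is a Lie group with a bi-invariant metric. Thus, among all Cahen--Wallach spaces, only the oscillator groups can have a compact quotient with pure point spectrum.

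Finally, in Section~\ref{S7} we leave the solvable case and consider the product of the Minkowski plane and the hyperbolic plane. We construct a family of compact quotients that depends on a shift parameter $\theta\in\RR^2$. \emph{For generic $\theta$, the wave operator has singular continuous spectrum}, whereas it has none for rational $\theta$. As far as we know, these are the first compact locally-symmetric spaces on which this type of spectrum has been found. The main theorems are collected in Section~\ref{S8}.

\medskip

\noindent\textbf{Notation}\\[1ex]
$\NN:=\{0,1,2,\dots\}$;\\[.5ex]
$\Box:=-\operatorname{div}\operatorname{grad}$ \quad wave operator of a metric of signature $(-,+,\dots,+)$;\\[.5ex]
$\dot w$ \quad derivative with respect to the variable $u$;\\[.5ex]
$\Delta^\perp:=\{\nu\in\RR\mid \nu\Delta\subset2\pi\ZZ\}$ \quad for a closed subgroup $\Delta\subset\RR$;\\[.5ex]
$\mathbf H$ \quad hyperbolic plane.\\[.5ex]
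Manifolds are connected. An operator has \emph{pure point spectrum} if its eigenvectors span the Hilbert space. The eigenvalues need not form a discrete set.

\section{Solvable Lorentzian symmetric spaces}\label{S2}
\subsection{The isometry group}\label{S21}
Let $S$ be a symmetric endomorphism of the Euclidean space $\RR^n$. We consider
\begin{gather*}
X=X_S:=\{(u,v,x)\in\RR\times\RR\times\RR^n\},\qquad g=2\,du\,dv+\la Sx,x\ra\,du^2+|dx|^2.
\end{gather*}
Every simply-connected solvable Lorentzian symmetric space is isometric to some $X_S$~\cite{CW}. For $S=0$ we obtain the Minkowski space and for invertible $S\ne0$ the Cahen--Wallach spaces. The remaining spaces are products of a Cahen--Wallach space and a Euclidean space. We put $Z:=\partial_v$ and $o_u:=(u,0,0)$. The level sets of $u$ will be called \emph{leaves}.

Let $W$ be the space of solutions $w\colon\RR\to\RR^n$ of $\ddot w=Sw$. It carries the symplectic form $\omega(w_1,w_2):=\la w_1,\dot w_2\ra-\la\dot w_1,w_2\ra$. Let $K$ be the centraliser of $S$ in ${\rm O}(n)$. For $w\in W$ and for $\phi$ in the Lie algebra of $K$, we have Killing fields
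\begin{gather*}
Y_w:=\la w(u),\partial_x\ra-\la\dot w(u),x\ra\,\partial_v,\qquad T_\phi:=\partial_u+\la\phi x,\partial_x\ra.
\end{gather*}
They commute with $Z$ and satisfy
\begin{gather}\label{br}
[Y_{w_1},Y_{w_2}]=-\omega(w_1,w_2)Z,\qquad [T_\phi,Y_w]=Y_{\dot w-\phi w}.
\end{gather}
The fields $Z$ and $Y_w$ generate a Heisenberg group $H$, which acts by
\begin{gather*}
\exp(zZ+Y_w)(u,v,x)=\big(u,\ v+z-\la\dot w(u),x+\tfrac12w(u)\ra,\ x+w(u)\big).
\end{gather*}
Moreover, $(t,k)\in\RR\times K$ acts by $(u,v,x)\mapsto(u+t,v,kx)$. We put
\begin{gather*}
G:=H\rtimes(\RR\times K)
\end{gather*}
and denote the projection to $\RR$ by $t\colon G\to\RR$. We regard elements of the Lie algebra of $G$ as Killing fields. For $l=h\cdot(t,k)\in G$, we have
\begin{gather}\label{Ad}
\Ad(l)Y_w\equiv Y_{l\cdot w}\ \ {\rm mod}\ \RR Z,\qquad (l\cdot w)(u):=k\,w(u-t).
\end{gather}

The group $G$ consists of all isometries that preserve $Z$. Indeed, modulo $G$ such an isometry fixes $o_0$ and $\partial_u|_{o_0}$, and then it lies in $K$ since it preserves the curvature. If $S\ne0$, then $G$ has index at most two in the isometry group. To see this, note that $\RR Z$ is the radical of the span $\RR Z\oplus S(\RR^n)$ of all values of the curvature tensor. Thus an isometry multiplies $Z$ by a constant~$a$. Comparing curvatures we see that $a^2S$ is conjugate to $S$, hence $a=\pm1$.

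\subsection{Transversal subspaces}
\begin{Definition}
A subspace $V\subset W$ is called transversal if the evaluation $E_u\colon V\to\RR^n$, $w\mapsto w(u)$, is bijective for every $u\in\RR$.
\end{Definition}
For $V\subset W$, we put $\fu:=\RR Z\oplus\{Y_w\mid w\in V\}$ and $U:=\exp\fu$. Then $V$ is transversal if and only if $U$ acts simply transitively on every leaf. Assume that this holds. Let $V'$ be the $\omega$-orthogonal space of $V$, and let $\fu'$ and $U'$ be associated with $V'$ in the same way. We denote by $g_u$ the pullback of the Euclidean scalar product under $E_u$. Furthermore, we fix a volume form on $V$ and put $J(u):=|\det E_u|$.

\begin{Lemma}\label{LV}
Let $V$ be transversal.
\benur
\item The space $V'$ is transversal. The groups $U$ and $U'$ commute, and $\iota(h')o_0=h'^{-1}o_0$ defines an isomorphism $\iota\colon U'\to U$.
\item If $S$ has a negative eigenvalue, then $U$ is not abelian.
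\item If $g_u$ does not depend on $u$, then $S=\phi^2$ for a skew-symmetric $\phi$, and
\begin{gather*}
V=\{e^{u\phi}y\mid y\in\RR^n\},\qquad V'=\{e^{-u\phi}y\mid y\in\RR^n\}.
\end{gather*}
\end{enumerate}
\end{Lemma}
\begin{proof}
If $w\in V'$ vanishes at $u$, then $\dot w(u)$ is orthogonal to $E_uV=\RR^n$, thus $w=0$. Since $\dim V'=n$, the space $V'$ is transversal. By~\eqref{br}, $U$ and $U'$ commute. Both act simply transitively on the leaf through $o_0$, which gives $(i)$.

The endomorphism $\Omega:=\dot E_uE_u^{-1}$ satisfies $\dot w=\Omega w$ for all $w\in V$. Hence
\begin{gather}\label{ric}
\dot\Omega+\Omega^2=S.
\end{gather}
If $U$ is abelian, then $\Omega$ is symmetric. If, moreover, $Se=-\mu^2e$ for a unit vector $e$ and $\mu\neq0$, then $r:=\la\Omega e,e\ra$ satisfies $\dot r\le-\mu^2-r^2$. No function on $\RR$ has this property. This proves $(ii)$. If $g_u$ is constant, then $\Omega$ is skew-symmetric. The skew-symmetric part of~\eqref{ric} shows that $\Omega=\phi$ is constant, and $(iii)$ follows.
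\end{proof}

\begin{Lemma}\label{Lbox}
Let $(\sigma,\cV)$ be a unitary representation of $U$. Let $f\colon X\to\cV$ be a smooth map with $f(hx)=\sigma(h)f(x)$ for $h\in U$, and put $\hat f(u):=J(u)^{1/2}f(o_u)$. Then
\begin{gather}\label{box}
\widehat{\Box f}=-2\sigma_*(Z)\frac{d\hat f}{du}-\sum_{j=1}^n\sigma_*\big(Y_j(u)\big)^2\hat f,\qquad Y_j(u):=Y_{E_u^{-1}e_j},
\end{gather}
where $e_1,\dots,e_n$ is the standard basis of $\RR^n$.
\end{Lemma}
\begin{proof}
We identify $U\times\RR$ with $X$ by $(h,u)\mapsto ho_u$. Let $\tilde\partial$ be the derivative along the second factor, and let $\tilde Y_j$ be the vector field that equals the left-invariant field defined by $Y_j(u)$ on $U\times\{u\}$. The frame $\tilde\partial,Z,\tilde Y_j$ is $U$-invariant and coincides with $\partial_u,\partial_v,\partial_{x_j}$ at each $o_u$. Therefore
\begin{gather*}
\operatorname{grad}f=(Zf)\,\tilde\partial+(\tilde\partial f)\,Z+\sum_j(\tilde Y_jf)\,\tilde Y_j,
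\end{gather*}
and the volume density is $J(u)\,dh\,du$. The fields $Z$ and $\tilde Y_j$ are divergence-free, and $\operatorname{div}\tilde\partial=\dot J/J$. Hence $-\Box=2Z\tilde\partial+(\dot J/J)Z+\sum\tilde Y_j^2$, which gives~\eqref{box}.
\end{proof}

\section{Metaplectic operators}\label{S3}
Let $\cP_j$ be the space of real polynomials of degree at most $j$ on the symplectic space $\RR^{2d}$, $d\ge0$. We denote by $\Op$ the Weyl quantisation and by $\cS\subset L^2(\RR^d)$ the Schwartz space. We recall the following facts, see \cite[Chapters~1, 2 and~4]{Fo}. For $p,q\in\cP_2$, the operator $\Op(p)$ is essentially self-adjoint on $\cS$, and $i[\Op(p),\Op(q)]=\Op(\{p,q\})$. The Lie algebra $i\Op(\cP_2)$ integrates to a unitary representation of a finite-dimensional Lie group, which acts smoothly on $\cS$. For every affine symplectic map $a$, there is a unitary operator $F$, unique up to a scalar, such that
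\begin{gather*}
F\Op(p)F^{-1}=\Op(p\circ a)
\end{gather*}
for all $p\in\cP_1$. The identity then also holds for $p\in\cP_2$. We say that $F$ \emph{implements} $a$. The operators $e^{is\Op(q)}$ implement the Hamiltonian flow of $q\in\cP_2$.

The next proposition is a variant of the Mautner phenomenon, compare~\cite{Mo}. We give a direct proof.

\begin{Proposition}\label{Pmeta}
Let $\Delta\ne\{0\}$ be a closed subgroup of $\RR$. Let $t\mapsto F_t$ be a unitary representation of $\Delta$ on $L^2(\RR^d)$ such that $F_t$ implements an affine symplectic map $a_t$.
\benur
\item If $\{a_t\mid t\in\Delta\}$ is bounded, then there are $\tau\in\RR$, $\vartheta\in\RR^d$ and an orthonormal basis $\psi_k\in\cS$, $k\in\NN^d$, such that
\begin{gather*}
F_t\psi_k=e^{it(\tau+\la k,\vartheta\ra)}\psi_k.
\end{gather*}
The numbers $e^{\pm it\vartheta_j}$ are the eigenvalues of the linear part of $a_t$.
\item Otherwise, each $F_t$, $t\ne0$, is equivalent to a multiple of the shift on $\ell^2(\ZZ)$.
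\end{enumerate}
\end{Proposition}
\begin{proof}
A compact abelian group of affine symplectic maps is conjugate to a group of diagonal matrices in ${\rm U}(d)$. After this conjugation, the Hermite functions form the basis required in $(i)$.

In case $(ii)$, fix $t\ne0$ and put $F:=F_t$, $a:=a_t$. Since $\Delta/t\ZZ$ is compact, $a$ generates an unbounded group. Assume first that its linear part has an eigenvalue off the unit circle. Then
\begin{gather*}
\cP^s:=\{p\in\cP_1\mid p\circ a^m\to0\text{ for }m\to\infty\}\ne0.
\end{gather*}
This space contains no non-zero constant. The Poisson bracket vanishes on it, because the bracket of two elements of $\cP_1$ is an $a$-invariant constant. Hence, in suitable affine symplectic coordinates, $\cP^s$ is spanned by some of the position variables. So the joint spectral measure of $\Op(\cP^s)$ is equivalent to the Lebesgue measure on $(\cP^s)^*$. Conjugation by $F$ moves it by a linear contraction. Choose a Borel fundamental domain of this contraction in $(\cP^s)^*\setminus\{0\}$. The translates of the corresponding spectral subspace under the powers of $F$ are mutually orthogonal and span $L^2(\RR^d)$. This proves the claim.

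Now assume that all eigenvalues have modulus one. Let $a=a_sa_u$ be the Jordan decomposition. The closure $C$ of the group generated by $a_s$ is compact, thus $a_u\ne1$. Hence $a_u$ is the time-one map of the flow of a non-constant $q\in\cP_2$ for which $\{q,\cdot\}$ is nilpotent on $\cP_1$. The group $C$ preserves $q$ up to additive constants. Being compact, it preserves $q$.

If $q$ has a critical point, we take it as the origin and normalise $q$ by $q(0)=0$. Then $q$ is a nilpotent element of $\mathfrak{sp}(2d,\RR)$, and the Jacobson--Morozov theorem gives $p\in\cP_2$ with $\{p,q\}=q$. If $q$ has no critical point, then some directional derivative of $q$ is a non-zero constant. This gives $p\in\cP_1$ with $\{p,q\}=1$. In both cases we may average $p$ over $C$.

Put $Q:=\Op(q)$. The operator $Fe^{-iQ}$ implements $a_s$. By $(i)$, its eigenspaces span $L^2(\RR^d)$. They reduce $Q$ and $\Op(p)$. Conjugation by $e^{is\Op(p)}$ shows that, on each of them, $Q$ is equivalent to $e^sQ$ for all $s\in\RR$, or to $Q+s$ for all $s\in\RR$. Apart from its kernel, $Q$ is therefore a direct sum of copies of the multiplication by the variable on $L^2(0,\infty)$ and $L^2(-\infty,0)$. On each of these copies, $F$ is a multiple of the shift.

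It remains to show that $\ker Q=0$. Choose $p_0\in\cP_1$ such that $p_1:=\{q,p_0\}\ne0$ and $\{q,p_1\}=0$. Then
\begin{gather*}
e^{irQ}e^{is\Op(p_0/r)}e^{-irQ}=e^{is\Op(p_0/r+p_1)}.
\end{gather*}
We take the matrix coefficient with a vector $\psi\in\ker Q$ and let $r\to\infty$. We find that $\psi$ is fixed by all $e^{is\Op(p_1)}$. Since $\Op(p_1)$ is injective, $\psi=0$.
\end{proof}

\section{Compact quotients}\label{S4}
Compact locally-symmetric Lorentzian manifolds are geodesically complete. This is due to Carri\`ere~\cite{Ca} in the flat case, to Leistner and Schliebner~\cite{LS} for pp-waves, and to Allout and Hanounah~\cite{AH} in general. Hence a compact manifold that is locally isometric to $X=X_S$ has the form $\Gamma\backslash X$, where $\Gamma$ is a group of isometries acting freely, properly discontinuously and cocompactly. We call such a group \emph{crystallographic}.

\begin{Definition}\label{Dbasic}
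A crystallographic group $\Gamma$ is called basic if it is of one of the following types. In the first two types, $U$ belongs to a transversal subspace $V$.
\begin{enumerate}[label=(\Roman*)]\itemsep=0pt
\item $\Gamma=\Lambda\rtimes\la\gamma\ra$, where $\Lambda$ is a lattice in $U$ and $\gamma\in G$ satisfies $t(\gamma)>0$. We put $L:=U\rtimes\la\gamma\ra$.
\item $\Gamma$ is a lattice in a nilpotent subgroup $L=U\rtimes\exp(\RR T)$ of $G$, where $du(T)=1$.
\item $X=\RR^{1,n}\times\RR$ is flat and $\Gamma=\Lambda\rtimes\la\gamma\ra$. Here $\Lambda$ is a lattice of translations of $\RR^{1,n}$, and $\gamma(y,s)=(Ay+b,s+s_0)$ with $s_0>0$ and with $A\in{\rm O}(1,n)$ of infinite order.
\end{enumerate}
\end{Definition}

\begin{Proposition}\label{Pbasic}
Every crystallographic group has a basic subgroup of finite index. If $S=0$, this holds for a suitable choice of the coordinates $(u,v,x)$.
\end{Proposition}

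\begin{Remark}
Results of this kind were proved by Grunewald and Margulis~\cite{GM} for $S=0$, by Kath and Olbrich~\cite{KO} for invertible $S$, and by Hanounah, Kath, Mehidi and Zeghib~\cite{HKMZ} for homogeneous plane waves. We claim no novelty for the proposition. We include a proof, based on Auslander's approach to the Bieberbach theorem, since we need the precise shape of~$L$ for all $S$.
\end{Remark}

\begin{Lemma}\label{Lhull}
Let $(G_1,X_1)$ be either $(G,X)$ or the pair consisting of $H\rtimes K$ and a leaf. Let $\Gamma_1\subset G_1$ act freely, properly discontinuously and cocompactly on $X_1$. Assume that the closure $B$ of its projection to $\RR\times K$ has finitely many components. Then a subgroup of finite index of $\Gamma_1$ is a lattice in a closed connected nilpotent subgroup $N\subset G_1$ that acts simply transitively on~$X_1$. The construction of $N$ does not depend on the choice of the leaf.
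\end{Lemma}
\begin{proof}
We may assume that $B$ is connected. There is an open neighbourhood $O$ of the identity in $G_1$ whose intersection with any discrete subgroup lies in a connected nilpotent subgroup \cite[Theorem~8.16]{Ra}. Since $B$ is connected, $\Gamma_1$ is generated by the elements whose projection to $\RR\times K$ lies in $O$. Finitely many of them suffice since $\Gamma_1$ is finitely generated. Conjugation by the homothety $(u,v,x)\mapsto(u,\eps^2v,\eps x)$ is an automorphism of $G_1$. For small $\eps$, it moves these generators into $O$. Hence $\Gamma_1$ lies in a closed connected nilpotent subgroup $N_1$.

The maximal compact subgroup $C$ of $N_1$ is a central torus, and $N_1/C$ is simply-connected. The image of $\Gamma_1$ in $N_1/C$ is a lattice in a closed connected subgroup $N/C$. Since $\Gamma_1$ is cocompact in $N$, the group $N$ acts properly on $X_1$. Thus all stabilisers lie in $C$. Moreover, $\dim N/C=\dim X_1$, because both numbers equal the cohomological dimension of the torsion-free group $\Gamma_1$. It follows that all orbits are open and that the stabilisers equal $C$. As $G_1$ acts effectively on $X_1$, we get $C=\{1\}$.
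\end{proof}

\begin{Lemma}\label{LU}
A connected nilpotent subgroup $N\subset H\rtimes K$ that acts simply transitively on every leaf is the group $U$ of a transversal subspace.
\end{Lemma}
\begin{proof}
The group $N$ acts transitively on the space $\RR^n$ of $Z$-orbits in a leaf. It acts by Euclidean motions, whose linear parts are the $K$-components. Let $\fn$ be the resulting Lie algebra of affine vector fields. For $Y\in\fn$, the semisimple part $Y_s$ commutes with $\fn$, since $\ad Y$ is nilpotent on $\fn$. Moreover, $Y_s$ has a zero. By transitivity $Y_s=0$. Hence the linear part of $Y$ is nilpotent and skew-symmetric, so it vanishes. Thus $N\subset H$. The Lie algebra of $N$ contains $Z$, since otherwise it would project onto an isotropic subspace of $W$ of dimension $n+1$. The assertion follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Pbasic}]
Assume first that $\Gamma\subset G$. If $S\ne0$, this holds after passing to a subgroup of index at most two. By compactness, $t(\Gamma)\ne\{0\}$.

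Suppose that $t(\Gamma)$ is generated by $t(\gamma)>0$. Then $\Gamma\cap\ker t$ acts cocompactly on every leaf. By the two lemmas, it contains a lattice of some $U$ with finite index. The normal subgroup $\Lambda:=\Gamma\cap H$ also contains this lattice with finite index. Hence $\Lambda$ is a lattice in $U$, and $\gamma$ normalises $U$. Thus $\Lambda\rtimes\la\gamma\ra$ is of type~I.

Suppose that $t(\Gamma)$ is dense. Then the closure of the projection of $\Gamma$ to $\RR\times K$ maps onto $\RR$ with compact kernel, so it has finitely many components. Lemma~\ref{Lhull} gives a nilpotent group $L$ that acts simply transitively on $X$. Lemma~\ref{LU} applies to $L\cap\ker t$, and we obtain type~II.

It remains to consider an arbitrary crystallographic group $\Gamma$ of the Minkowski space. It is virtually polycyclic~\cite{GK}. So we may assume that its real Zariski closure is $N\rtimes D$, where $N$ is unipotent and $D$ is an algebraic torus fixing the origin. The group $N$ acts simply transitively on $X$, see \cite{Au} and \cite[Section~1]{FG}.

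Let $D$ be compact. If $N$ consists of translations, then $\Gamma$ is virtually a group of translations by Bieberbach's theorem. Otherwise, the linear part of $N$ preserves exactly one null line. It fixes this line pointwise, and $D$ acts on it by $\pm1$. In both cases, a subgroup of finite index of $\Gamma$ preserves a parallel lightlike vector field. It lies in $G$ for suitable coordinates.

Let $D$ be non-compact. Then $D$ contains, as a cocompact subgroup, the one-parameter group of boosts of a Lorentzian plane with null basis $e_+,e_-$. As a $D$-module, the Lie algebra $\fn$ of $N$ is isomorphic to $X=\RR e_+\oplus\RR^n\oplus\RR e_-$. The elements of $\fn$ of weight zero for the boosts have nilpotent linear part in $\mathfrak{so}(1,1)\oplus\mathfrak{so}(n)$. So they are the translations along $\RR^n$. The other two weight spaces are spanned by elements $e_\pm+\nu_\pm$, where $\nu_\pm$ is an infinitesimal null rotation about $e_\pm$. If $\nu_\pm\ne0$, then a bracket with $\RR^n$ shows that the translation $e_\pm$ lies in the same weight space. This is impossible. Thus $N$ is the group of all translations.

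Let $R_0\subset\RR^n$ be the fixed space of $D$. Let $\Lambda\subset\Gamma$ be the subgroup of translations and $R$ its span. The group $[\Gamma,\Gamma]\subset\Lambda$ is Zariski dense in the commutator group $R_0^\perp$ of $N\rtimes D$. Hence $R\supset R_0^\perp$, and $R$ is Lorentzian. The abelian group $\Gamma/\Lambda$ acts properly and cocompactly by translations on $X/R$, so its rank is $\dim R^\perp$. It also embeds into $D$. The image is Zariski dense, and it is discrete since it acts faithfully on $\Lambda$. Hence the rank is one, and we obtain type~III.
\end{proof}

\section{Spectra of quotients by basic groups}\label{S5}
\subsection{Strategy}\label{S51}
Let $\Gamma$ be of type I or II and put $M:=\Gamma\backslash X$. We will decompose $L^2(M)$ into summands that belong to irreducible representations of $U$. On each of them we can use Lemma~\ref{Lbox}. Let $\rho$ be the right regular representation of $L$ on $L^2(\Gamma\backslash L)$.

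\begin{Lemma}\label{Lreg}
There is a decomposition $\rho\cong\bigoplus_{\pi\in\Pi}\Ind_{L_\pi}^L\pi$, where each $\pi$ is a unitary representation of a closed group $L_\pi$ with $U\subset L_\pi\subset L$ and $\pi|_U$ is irreducible.
\end{Lemma}
\begin{proof}
For type I, the space $L^2(\Gamma\backslash L)=L^2(\Lambda\backslash U)$ is the sum of its $U$-isotypic components $\CC^m\otimes\cV_\sigma$, $m<\infty$. They are permuted by $\rho(\gamma)$. We pick one component from each orbit. If the orbit is infinite, we split the component into irreducible representations of $L_\pi:=U$. If it has length $p$, we put $L_\pi:=U\rtimes\la\gamma^p\ra$. By Schur's lemma, $\rho(\gamma^p)$ acts on $\CC^m\otimes\cV_\sigma$ as a tensor product of unitary operators, and we diagonalise the first factor.

For type II, $\rho$ is a direct sum of irreducible representations. Since $U$ has codimension one in the nilpotent group $L$, each of them is irreducible under $U$ or is induced from an irreducible representation of $U$ \cite[Section~2.5]{CG}.
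\end{proof}

Since $L$ has a lattice, it is unimodular. By~\eqref{Ad}, this implies $J(u+t)=J(u)$ for $t\in t(L)$. Now let $(\pi,\cV)$ be any unitary representation of a closed group $L_\pi$ between $U$ and $L$. We put $\Delta:=t(L_\pi)\cong L_\pi/U$. Let $\cD(\pi)$ be the space of smooth maps $f\colon X\to\cV$ that satisfy $f(lx)=\pi(l)f(x)$ for $l\in L_\pi$ and have compact support modulo $L_\pi$. Let $\cH(\pi)$ be its completion with respect to
\begin{gather*}
\|f\|^2=\int_{\RR/\Delta}\|\hat f(u)\|^2\,du.
\end{gather*}

With $f\in C^\infty(M)$ we associate the map $x\mapsto(l\mapsto f(lx))$. By the Sobolev lemma, this identifies $C^\infty(M)$ with $\cD(\rho)$. By Fubini's theorem, it identifies $L^2(M)$ with $\cH(\rho)$. The same formula maps $\cD(\pi)$ into $\cD(\Ind_{L_\pi}^L\pi)$ and extends to a unitary map between the completions. All these maps commute with $L$-invariant differential operators on $X$. Consequently,
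\begin{gather}\label{dec}
L^2(M)=\bigoplus_{\pi\in\Pi}\cH(\pi),\qquad \Box\,\cD(\pi)\subset\cD(\pi)\subset C^\infty(M).
\end{gather}

From now on we fix $\pi\in\Pi$ and put $\sigma:=\pi|_U$. We define $c\in\RR$ by $\sigma_*(Z)=ic$. Let $\cH_0$ be the sum of the spaces $\cH(\pi)$ with $c=0$ and $\cH_1$ the sum of the others. Then $\cH_0$ is the space of functions that are invariant under the flow of $Z$.

\subsection{The subspace $\cH_0$}
If $c=0$, then $\sigma$ is a character, and $\sigma_*(Y_w)=i\xi(w)$ for some $\xi\in V^*$.
\begin{Proposition}\label{PH0}
If $c=0$, then $\Box$ is essentially self-adjoint on $\cD(\pi)$. It is equivalent to the multiplication by
\begin{gather*}
q_\xi(u):=|\xi\circ E_u^{-1}|^2
\end{gather*}
on $L^2(\RR/\Delta)$. It is a scalar if $q_\xi$ is constant and is absolutely continuous otherwise.
\end{Proposition}
\begin{proof}
By~\eqref{box}, $\Box$ is the multiplication by $q_\xi$. Multiplication by $(q_\xi\pm i)^{-1}$ preserves $\cD(\pi)$, which gives essential self-adjointness. The function $q_\xi$ is real analytic. If it is not constant, then its critical points are isolated, and the last assertion follows.
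\end{proof}

\subsection{The subspace $\cH_1$}
The group $L$ normalises $U'$, and $U$ acts trivially on $\fu'$. We define
\begin{gather}\label{m}
\fm:=\{Y\in\fu'\mid \lambda(Y)=0\text{ for all }\lambda\in(\fu')^*\text{ with bounded $L$-orbit}\}.
\end{gather}
This subspace is $L$-invariant. It vanishes if and only if $\Ad(L)$ is bounded on $\fu'$. We also put $\sigma':=\sigma\circ\iota$, see Lemma~\ref{LV}, and we denote the rank of $\omega|_V$ by $2d$.

\begin{Proposition}\label{PH1}
If $c\ne0$, then $\Box$ is essentially self-adjoint on $\cD(\pi)$.
\benur
\item If $\Delta=\{0\}$ or $\sigma'_*(\fm)\ne0$, then $\Box$ is absolutely continuous on $\cH(\pi)$. If, in addition, $\Delta\ne\RR$, then it is equivalent to a multiple of the operator $-i\,d/du$ in $L^2(\RR)$.
\item If $\Delta\ne\{0\}$ and $\sigma'_*(\fm)=0$, then $\cH(\pi)$ has an orthonormal basis of smooth eigenfunctions. It is indexed by $(k,\nu)\in\NN^d\times\Delta^\perp$, and the eigenvalues are
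\begin{gather}\label{ev}
2c\,\big(\tau+\la k,\vartheta\ra+\nu\big).
\end{gather}
Here $\tau$ and $\vartheta$ belong to the monodromy~\eqref{F} as in Proposition~$\ref{Pmeta}$. In particular, the numbers $e^{\pm it(l)\vartheta_j}$ are the eigenvalues of $l\in L_\pi$ on $V'/(V\cap V')$. Regarded as functions on $X$, all elements of $\cH(\pi)$ are annihilated by $\fm$.
\end{enumerate}
\end{Proposition}
\begin{proof}
By the Stone--von Neumann theorem, we can realise $\sigma$ on $\cV=L^2(\RR^d)$ such that $\sigma_*(\fu)=\sigma'_*(\fu')=i\Op(\cP_1)$. Then $f\mapsto\hat f$ identifies the smooth $U$-equivariant maps $X\to\cV$ with the smooth maps $\RR\to\cS$. By~\eqref{box},
\begin{gather*}
\widehat{\Box f}=-2ic\,\frac{d\hat f}{du}+Q(u)\hat f,
\end{gather*}
where $Q$ is a smooth curve in $\Op(\cP_2)$. The equation $2ic\dot P=QP$, $P(0)=1$, has a global solution in the finite-dimensional Lie group from Section~\ref{S3}. Thus $P(u)$ is unitary and acts smoothly on~$\cS$. We write $\hat f(u)=P(u)\ph(u)$. In terms of $\ph$, we have
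\begin{gather}\label{transl}
\Box=-2ic\,\frac d{du}.
\end{gather}
In particular, the smooth $U$-equivariant solutions of $\Box f=0$ are the maps $f_\psi$ defined by $\hat f_\psi(u)=P(u)\psi$ for $\psi\in\cS$. For an arbitrary $f$, the vector $\ph(u)$ is characterised by the property that $f=f_{\ph(u)}$ on the leaf through $o_u$.

The groups $L_\pi$ and $U'$ act on $U$-equivariant maps by
\begin{gather*}
(l\cdot f)(x)=\pi(l)f(l^{-1}x),\qquad (h'\cdot f)(x)=f(h'^{-1}x).
\end{gather*}
Both actions commute with $\Box$, and $U\subset L_\pi$ acts trivially. Evaluation at $o_0$ gives $h'\cdot f_\psi=f_{\sigma'(h')\psi}$. We define the \emph{monodromy} $F$ by
\begin{gather}\label{F}
l\cdot f_\psi=f_{F_t\psi},\qquad l\in L_\pi,\quad t=t(l).
\end{gather}
Since $J$ is $\Delta$-periodic, we have $\|F_t\psi\|=\|\hat f_\psi(-t)\|=\|\psi\|$. Thus $F$ is a unitary representation of~$\Delta$. It satisfies
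\begin{gather}\label{cov}
F_t\,\sigma'(h')\,F_t^{-1}=\sigma'(lh'l^{-1}).
\end{gather}

A $U$-equivariant map $f$ is $L_\pi$-equivariant if and only if $\ph(u+t)=F_t\ph(u)$ for all $t\in\Delta$. Hence $\cH(\pi)$ is the space of the representation $\Ind_\Delta^\RR F$, on which $\RR$ acts by translation of $\ph$. By~\eqref{transl}, $\Box/2c$ is the restriction of the self-adjoint generator of this action to $\cD(\pi)$. The dense subspace $\cD(\pi)$ is invariant under translations, so it is a core \cite[Theorem~VIII.10]{RS}.

If $\Delta=\{0\}$, then $(i)$ is now clear. Let $\Delta\ne\{0\}$. By~\eqref{cov}, $\Ad(l)$ descends to an automorphism of $\fu'/\ker\sigma'_*\cong\cP_1$ that fixes the constants. It is given by an affine symplectic map $a_t$, which is implemented by $F_t$. The group $\{a_t\}$ is bounded if and only if every functional on $\fu'$ that vanishes on $\ker\sigma'_*$ has a bounded $L_\pi$-orbit. Since $L/L_\pi$ is compact, this is equivalent to $\fm\subset\ker\sigma'_*$.

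If $\sigma'_*(\fm)\ne0$, we apply Proposition~\ref{Pmeta}$(ii)$. For cyclic $\Delta$, it says that $F$ is a multiple of the regular representation of $\Delta$. Then $\Ind_\Delta^\RR F$ is a multiple of the regular representation of $\RR$. For $\Delta=\RR$, it shows that $e^{i\Box/2c}\cong F_1$ is absolutely continuous, hence so is $\Box$. This proves $(i)$.

If $\sigma'_*(\fm)=0$, then Proposition~\ref{Pmeta}$(i)$ gives the basis
\begin{gather*}
\ph(u)={\rm const}\cdot e^{iu(\tau+\la k,\vartheta\ra+\nu)}\psi_k,\qquad k\in\NN^d,\quad \nu\in\Delta^\perp,
\end{gather*}
and the eigenvalues~\eqref{ev}. The assertion on $\vartheta$ follows from $\cP_1/\RR\cong V'/(V\cap V')$. Finally, $\exp\fm$ fixes every $f_\psi$ and preserves the leaves, so it fixes every $f\in\cD(\pi)$. Since $\fm$ is $L$-invariant, this property is preserved by the identifications that lead to~\eqref{dec}.
\end{proof}

\begin{Remark}\label{RFK}
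The splitting into $\cH_0$ and $\cH_1$ follows Fischer and Kath~\cite{FK}, and it already appears in~\cite{Br}. In their situation, $\Gamma$ acts by left translations on the group $X=\Osc_1$, and $U'$ consists of right translations. Thus $\fm=0$, all functions $q_\xi$ are constant, and no continuous spectrum occurs. The reduction of the wave equation on a plane wave to a Schr\"odinger equation is well known in physics, see, e.g.,~\cite{DGH}, and~\eqref{transl} is Howland's treatment of time-dependent Hamiltonians~\cite{Ho}.

For type I, the phases $\tau$ in~\eqref{ev} are obtained by diagonalising the finite unitary matrices in the proof of Lemma~\ref{Lreg}. These are quantised torus maps in the sense of Hannay and Berry~\cite{HB}. They correspond to the matrices that are diagonalised by means of Gauss sums in~\cite{FK}. We do not give closed formulas for their eigenvalues in general. The type of the spectrum does not depend on them.
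\end{Remark}

\subsection{Groups of type III}
Let $\Gamma$ be of type III. The map $A$ acts on the lattice $\Lambda^*$ of all linear forms $\xi$ with $\xi(\Lambda)\subset2\pi\ZZ$.
\begin{Proposition}\label{PIII}
The space $L^2(\Gamma\backslash X)$ is a sum of subspaces indexed by the $A$-orbits in $\Lambda^*$. On each of them, $\Box$ is essentially self-adjoint on a space of smooth functions. If the orbit of $\xi$ is infinite, then $\Box$ is absolutely continuous with spectrum $[\la\xi,\xi\ra,\infty)$. If it has length $p$, then there is a basis of smooth eigenfunctions with eigenvalues
\begin{gather*}
\la\xi,\xi\ra+\bigg(\frac{2\pi j-\xi(b+Ab+\dots+A^{p-1}b)}{ps_0}\bigg)^2,\qquad j\in\ZZ.
\end{gather*}
There is a non-zero constant vector field on $X$ that annihilates all eigenfunctions.
\end{Proposition}
\begin{proof}
We expand $f(y,s)=\sum_\xi f_\xi(s)e^{i\xi(y)}$. Invariance under $\gamma$ means that $f_{\xi\circ A}(s)=e^{i\xi(b)}f_\xi(s+s_0)$. So we can prescribe one coefficient $f_\xi$ for each orbit. It is an arbitrary element of $L^2(\RR)$ if the orbit is infinite, and it is quasi-periodic with period $ps_0$ otherwise. On this coefficient, $\Box$ acts as $\la\xi,\xi\ra-d^2/ds^2$. The forms $\xi$ with finite orbit span a proper subspace, since $A$ has infinite order. This gives the last assertion.
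\end{proof}

\begin{Corollary}\label{Cesa}
For every crystallographic group $\Gamma$, the wave operator of $M=\Gamma\backslash X$ is essentially self-adjoint on $C^\infty(M)$. It has no singular continuous spectrum, and each eigenspace is spanned by smooth functions.
\end{Corollary}
\begin{proof}
If $\Gamma$ is basic, then the sum of the cores in Propositions~\ref{PH0}, \ref{PH1} and~\ref{PIII} is contained in $C^\infty(M)$, where $\Box$ is symmetric. Hence the assertions follow from these propositions. In general, let $M'\to M$ be the finite cover defined by a basic subgroup. Averaging over the fibres is the orthogonal projection from $L^2(M')$ onto $L^2(M)$. It preserves smooth functions and commutes with $\Box$. Therefore all three properties pass to $M$.
\end{proof}

\subsection{Examples}
\begin{Example}\label{E1}
Let $X=\Osc_1$ with its bi-invariant metric. We take for $U$ the group of left translations by the Heisenberg subgroup of $\Osc_1$. Then $U'$ consists of the corresponding right translations $R_h$. A straight lattice in the sense of~\cite{FK} is generated by a lattice $\Lambda\subset U$ and a central element $\delta$ of $\Osc_1$. We deform it into the groups
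\begin{gather*}
\Gamma_h:=\Lambda\times\la\delta\circ R_h\ra,
\end{gather*}
which are of type I. For $h=e$, the spectrum is pure point. If $h$ is not central, then $\delta\circ R_h$ acts on $\fu'$ by a non-trivial inner automorphism. Hence $\fm=\RR Z$. By Proposition~\ref{PH1}, $\Box$ is then absolutely continuous on all of $\cH_1$, with spectrum $\RR$. This happens for $h$ arbitrarily close to $e$. It contrasts with the stable eigenvalues of anti-de Sitter manifolds found in~\cite{KK1}.
\end{Example}

\begin{Example}\label{E2}
Let $n=2$ and $S=I_2$. Choose a basis $b_1,b_2$ of $\RR^2$ that is not orthogonal. The span $V$ of $e^ub_1$ and $e^{-u}b_2$ is transversal, and $\omega|_V\ne0$. Let $\gamma$ be the translation of $u$ by $t_0>0$, where $2\cosh t_0=3$. It acts on $V$ with characteristic polynomial $z^2-3z+1$, so it preserves a lattice $\bar\Lambda\subset V$. Hence it normalises the lattice
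\begin{gather*}
\Lambda:=\exp\big(\tfrac12\omega(\bar\Lambda,\bar\Lambda)Z+\{Y_w\mid w\in\bar\Lambda\}\big)\subset U,
\end{gather*}
and we obtain a group of type I. Here $\fm=\{Y_w\mid w\in V'\}$, which generates $\fu'$. Thus $\cH_1$ is absolutely continuous. Moreover, $q_\xi$ is unbounded for all $\xi\ne0$. So the only eigenfunctions on this compact four-dimensional manifold are the functions of $u$, and the only eigenvalue is zero.
\end{Example}

\section{Quotients with pure point spectrum}\label{S6}
\begin{Proposition}\label{Prig}
Let $\Gamma$ be crystallographic and assume that the wave operator of $M=\Gamma\backslash X$ has pure point spectrum. Then a subgroup of finite index of $\Gamma$ preserves a timelike Killing field. Moreover, $X$ is the Minkowski space or the product of an oscillator group and a Euclidean space.
\end{Proposition}
\begin{proof}
Let $\Gamma'\subset\Gamma$ be a basic subgroup of finite index and put $M':=\Gamma'\backslash X$. By assumption, $L^2(M)$ lies in the closed span of the eigenfunctions on $M'$. Every germ of a smooth function on $X$ comes from a function on $M$. Hence a differential operator on $X$ that annihilates all eigenfunctions on $M'$ must vanish.

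By Proposition~\ref{PIII}, this excludes type III. For types I and II, the operators $ZY$, $Y\in\fm$, annihilate all eigenfunctions. Indeed, $Z$ vanishes on $\cH_0$, and $Y$ annihilates the eigenfunctions in $\cH_1$ by Proposition~\ref{PH1}. Thus $\fm=0$, that is,
\begin{gather}\label{bdd}
\Ad(L)\text{ is bounded on }\fu'.
\end{gather}

Next we show that $g_u$ does not depend on $u$. By~\eqref{Ad} and~\eqref{bdd}, $V'$ consists of bounded functions. If $S\ge0$, then all bounded elements of $W$ are constant. So $V'$ is the Lagrangian space of all constant functions, $V=V'$, and $g_u$ is constant. Now assume that $S$ has a negative eigenvalue and that $g_u$ is not constant. We claim that
\begin{gather}\label{per}
\Gamma'\cap\exp(\RR Z)\ne\{1\}.
\end{gather}
For type I, the lattice $\Lambda$ is not abelian by Lemma~\ref{LV}$(ii)$, and~\eqref{per} follows. For type II, $T$ is congruent to some $T_\phi$ modulo the Lie algebra of $H$. By~\eqref{br}, the operator $N:=d/du-\phi$ preserves $V$ and is nilpotent there. Hence $N$ agrees on $V$ with the nilpotent part of its Jordan decomposition on $W$. This part maps $w$ to the orthogonal projection of $\dot w$ to $\ker S$, which is a constant function. Thus
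\begin{gather*}
N^2w=0,\qquad \omega(Nw,w)=|Nw|^2
\end{gather*}
for $w\in V$. Moreover, $N|_V\ne0$ since $g_u$ is not constant. Consequently, $[\fl,[\fl,\fl]]=\RR Z$ for the Lie algebra $\fl$ of $L$. A lattice in $L$ meets each term of the lower central series in a lattice \cite[Chapter~II]{Ra}. This proves~\eqref{per}.

We identify $\bar X:=X/\exp(\RR Z)$ with $V\times\RR$ via $x=E_uy$. An element $l\in L$ acts by a map of the form $(y,u)\mapsto(l\cdot y+b(u),u+t)$, and $y\mapsto l\cdot y$ is an isometry from $g_u$ to $g_{u+t}$ for every $u$. Therefore the operator
\begin{gather*}
R:=-\sum_{i,j}\dot g_u^{ij}\,\partial_{y_i}\partial_{y_j}
\end{gather*}
is $L$-invariant. On a summand $\cH(\pi)$ of $\cH_0$ it acts as multiplication by $\dot q_\xi$. By Proposition~\ref{PH0}, it annihilates all eigenfunctions in $\cH_0$. Hence it annihilates all $\Gamma$-invariant smooth functions on $\bar X$. Here we use that $\Gamma$ acts on $\bar X$ because $S\ne0$. By~\eqref{per}, the image of $\Gamma$ acts properly discontinuously on $\bar X$. Since it acts analytically, it acts freely on a dense open set. At the points of this set, the germs of invariant functions are arbitrary. Thus $R=0$, which is a contradiction.

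So $g_u$ is constant, and we can use Lemma~\ref{LV}$(iii)$. With $\phi$ as in that lemma, we put
\begin{gather*}
\fc:=\RR T_\phi\oplus\fu'.
\end{gather*}
By~\eqref{br}, $\fc$ commutes with $\fu$. It is the full centraliser of $\fu$ in the Lie algebra of $G$. Indeed, modulo $\fc$ an element of the centraliser vanishes at $o_0$ and therefore on a whole leaf, and a Killing field that vanishes on a hypersurface is zero. In particular, $L$ normalises $\fc$. Using $S=\phi^2$ and $\dot w=-\phi w$ for $w\in V'$, we compute
\begin{gather*}
g(T_\phi,T_\phi)=g(T_\phi,Y_w)=g(Z,Z)=g(Z,Y_w)=0,\qquad g(T_\phi,Z)=1,\qquad g(Y_w,Y_w)=|w(0)|^2.
\end{gather*}
All these functions are constant on $X$. Thus $g$ defines an $L$-invariant Lorentzian scalar product on $\fc$.

For $l\in L$, we can write $\Ad(l)T_\phi=T_\phi+Y_w+zZ$ with $w\in V'$. The scalar product of this element with $Y\in\fu'$ equals $g(T_\phi,\Ad(l)^{-1}Y)$. By~\eqref{bdd}, $w$ is therefore bounded independently of $l$. Since $\Ad(l)T_\phi$ is lightlike, $z=-\frac12|w(0)|^2$ is bounded as well. Hence $\Ad(L)$ has compact closure in ${\rm O}(\fc)$. It fixes $Z$, so it preserves each of the two convex cones of timelike vectors. Averaging $T_\phi-Z$ gives an $L$-invariant element of $\fc$ that is timelike everywhere on $X$.

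Finally, $U'\rtimes\exp(\RR T_\phi)$ acts simply transitively on $X$. The corresponding left-invariant metric is bi-invariant, since the elements of $\fc$ have constant scalar products. This group is abelian if $\phi=0$. Otherwise, it is the product of an oscillator group and $\ker\phi$.
\end{proof}

\section{Spectra of quotients of $\RR^{1,1}\times\mathbf H$}\label{S7}
\subsection{A family of torus bundles}
We glue two hyperbolic one-holed tori along geodesic boundaries of length one and obtain a closed surface $\Sigma$ of genus two. The first torus is fixed, and we choose a non-separating simple closed geodesic $\alpha$ in it. The second one contains such a geodesic $\beta$ of small length $\ell$, which will be fixed later. We use the disjoint standard collars of $\alpha$ and $\beta$ \cite[Chapter~4]{Bu}.

Let $\eta$ be a closed one-form that is supported in the collar of $\alpha$, has integral one across it and does not depend on $\ell$. The collar of $\beta$ has the metric $dr^2+\ell^2\cosh^2\!r\,ds^2$, $|r|<R$, where $R\to\infty$ for $\ell\to0$. We fix a smooth function $\chi$ that equals $0$ near $-1$ and $1$ near $1$. We put $\zeta:=d(\chi(r/R))$ on this collar and extend $\zeta$ by zero. Then
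\begin{gather}\label{small}
\sup\big(|\zeta|+|d^*\zeta|\big)=O(1/R).
\end{gather}

Let $\tilde\Sigma$ be the infinite cyclic cover on which $\eta$ has a primitive $h$. Let $\delta$ be the deck transformation with $h\circ\delta=h+1$. The lifts of $\alpha$ cut $\tilde\Sigma$ into compact cells $\Sigma_m=\delta^m\Sigma_0$. Let $\zeta_m$ be the copy of $\zeta$ that is supported in $\Sigma_m$. The matrix
\begin{gather*}
A:=\begin{pmatrix}2&3\\1&2\end{pmatrix}
\end{gather*}
preserves the Lorentzian form $q(y):=y_1^2-3y_2^2$. For $\theta\in\RR^2$, we endow $\tilde\Sigma\times\RR^2/\ZZ^2$ with the metric
\begin{gather*}
g_\theta:=g_{\tilde\Sigma}+q\Big(dy+\sum_{m\in\ZZ}(A^m\theta)\,\zeta_m\Big).
\end{gather*}
Since the forms $\zeta_m$ are closed, $g_\theta$ is locally isometric to $\RR^{1,1}\times\mathbf H$. The map $(p,y)\mapsto(\delta p,Ay)$ is an isometry. We divide by the group it generates and obtain a compact locally-symmetric Lorentzian manifold $M_\theta$. The underlying smooth manifold does not depend on $\theta$.

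For a real sequence $\mu=(\mu_m)_{m\in\ZZ}$, we consider the magnetic Laplacian
\begin{gather*}
D_\mu:=\nabla^*\nabla,\qquad \nabla:=d-2\pi i\sum_m\mu_m\zeta_m,
\end{gather*}
in $L^2(\tilde\Sigma)$. It is essentially self-adjoint on $C_c^\infty(\tilde\Sigma)$ since $\tilde\Sigma$ is complete. Up to a gauge transformation, it depends only on $\mu$ modulo $\ZZ$. We expand functions on $M_\theta$ into the characters $e^{2\pi i\la k,y\ra}$. The group generated by $A^\top$ acts freely on $\ZZ^2\setminus\{0\}$. As in Proposition~\ref{PIII}, we see that $\Box$ is essentially self-adjoint on $C^\infty(M_\theta)$ and that
\begin{gather}\label{dectheta}
\Box\cong d^*d\,\big|_{L^2(\Sigma)}\oplus\bigoplus_k\Big(4\pi^2\big(k_1^2-\tfrac13k_2^2\big)+D_{\mu(k,\theta)}\Big),\qquad \mu_m(k,\theta):=\la k,A^m\theta\ra.
\end{gather}
Here $k$ runs through any set of representatives of the orbits in $\ZZ^2\setminus\{0\}$. No such $k$ is an eigenvector of $A^\top$. Hence $\theta\mapsto\mu(k,\theta)$ is a linear isomorphism onto
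\begin{gather*}
\Phi:=\{\mu\mid\mu_{m+1}=4\mu_m-\mu_{m-1}\text{ for all }m\}\cong\RR^2.
\end{gather*}

Let $\Phi_{\rm per}\subset\Phi$ be the set of rational sequences. They are periodic modulo $\ZZ$. For $a\in\{0,\frac12\}$, let $\Phi_a\subset\Phi$ consist of the sequences with $\mu_m\to a$ in $\RR/\ZZ$ for $|m|\to\infty$. These three sets are dense in $\Phi$. Indeed, the group $\Phi_0$ contains the projections of all integer sequences in $\Phi$ to the two eigenlines of the shift. These projections are dense in the eigenlines, because the lines are irrational. Furthermore, $\Phi_{1/2}$ is the translate of $\Phi_0$ by the sequence with $\mu_0=\mu_1=\frac12$.

\subsection{The operators $D_\mu$}
We will show that $D_\mu$ behaves differently near the bottom of its spectrum on the three dense sets, and then apply a Baire argument. The main point is to exclude eigenvalues for periodic~$\mu$. For this we use Thomas' method of complex quasi-momenta~\cite{Th}. For $z\in\CC$, the operator
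\begin{gather*}
B_z:=e^{-izh}\,d^*d\,e^{izh}=d^*d-2iz\la\eta,d\,\cdot\,\ra+iz\,d^*\eta+z^2|\eta|^2
\end{gather*}
descends to $\Sigma$ and to all covers $\Sigma^{(p)}:=\tilde\Sigma/\la\delta^p\ra$. For real $s$ and $\kappa$, it satisfies
\begin{gather}\label{re}
\operatorname{Re}\la B_{s+i\kappa}f,f\ra=\|df+isf\eta\|^2-\kappa^2\|f\eta\|^2.
\end{gather}

\begin{Lemma}\label{LB}
There are positive constants $c_1$, $\kappa$ and $C$ that do not depend on $\ell$ such that, for all $|s|\le\pi$ and $f\in C^\infty(\Sigma)$,
\begin{gather*}
\la B_sf,f\ra\ge c_1s^2\|f\|^2,\qquad \|f\|\le C\,\|B_{s+i\kappa}f\|.
\end{gather*}
\end{Lemma}
\begin{proof}
All constants in this proof are independent of $\ell$. By Schoen, Wolpert and Yau~\cite{SWY}, the first positive eigenvalue $\lambda_1$ of $\Sigma$ is at least a constant times the minimal total length of a separating system of disjoint simple closed geodesics. The curve $\beta$ alone does not separate. By the collar theorem, the lengths of all other simple closed geodesics are bounded from below. Hence $\lambda_1\ge2c_0>0$.

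In the first torus we fix a compact annulus $\mathcal A$ that is foliated by closed curves crossing $\alpha$ once. Along these curves, $d+is\eta$ has holonomy $e^{\pm is}$. The lowest eigenvalue on such a circle is $s^2$ divided by the square of its length. Thus
\begin{gather*}
s^2\|f\|^2_{L^2(\mathcal A)}\le C\,\|df+isf\eta\|^2.
\end{gather*}
Since $\lambda_1\ge2c_0$ and $\Sigma$ has area $4\pi$, we also have $\|f\|^2\le C\big(\|d|f|\|^2+\|f\|^2_{L^2(\mathcal A)}\big)$. Together with Kato's inequality $|d|f||\le|df+isf\eta|$, this proves the first estimate.

For $|z|\le1$, we have $\|(B_z-B_0)(B_0+1)^{-1}\|\le C|z|$. Hence there is $r_0>0$ such that, for $|z|\le r_0$, the resolvent of $B_z$ is uniformly bounded on the circle of radius $c_0$ around zero. Inside this circle, $B_z$ has exactly one eigenvalue $e(z)$. It is simple and holomorphic in $z$. By integration over the circle, its spectral projection and the inverse of $B_z$ on the complementary spectral subspace are uniformly bounded. Thus $\|B_z^{-1}\|\le C/|e(z)|$ if $e(z)\ne0$. We have $e(0)=0$ and $e(s)\ge c_1s^2$ for real $s$, so $e'(0)=0$ and $e''(0)\ge2c_1$. By Cauchy's estimates, there is $r_1\in(0,r_0]$ such that $|e(z)|\ge c_1|z|^2/2$ for $|z|\le r_1$.

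Choose $\kappa\in(0,r_1/2]$ with $\kappa^2\sup|\eta|^2\le c_1r_1^2/8$. For $|s|\le r_1/2$, the second estimate follows from $|e(s+i\kappa)|\ge c_1\kappa^2/2$. For $r_1/2\le|s|\le\pi$, it follows from~\eqref{re} and the first estimate.
\end{proof}

\begin{Lemma}\label{Lthree}
If $\ell$ is small enough, then there is $\eps>0$ with the following properties.
\benur
\item For $\mu\in\Phi_{\rm per}$, $D_\mu$ has no eigenvalue in $[0,\eps]$ and has empty singular continuous spectrum.
\item For $\mu\in\Phi_{1/2}$, $D_\mu$ has no essential spectrum in $[0,\eps]$.
\item For $\mu\in\Phi_0$, the spectrum of $D_\mu$ contains $[0,\eps]$.
\end{enumerate}
\end{Lemma}
\begin{proof}
$(i)$ After a gauge transformation, $\mu$ has some period $p$ and $|\mu_m|\le\frac12$. The operator $D_{\mu,z}:=e^{-izh}D_\mu e^{izh}$ descends to $\Sigma^{(p)}$. The space $L^2(\Sigma^{(p)})$ is the orthogonal sum of the subspaces $e^{ish}L^2(\Sigma)$ for $s\in\frac{2\pi}p\ZZ\cap(-\pi,\pi]$, on which $B_{i\kappa}$ acts as $B_{s+i\kappa}$. By Lemma~\ref{LB} and~\eqref{re},
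\begin{gather*}
\|f\|+\|df\|\le C\,\|B_{i\kappa}f\|
\end{gather*}
on $\Sigma^{(p)}$. On the other hand,~\eqref{small} gives
\begin{gather*}
\|(D_{\mu,i\kappa}-B_{i\kappa})f\|\le CR^{-1}\big(\|f\|+\|df\|\big).
\end{gather*}
The constants do not depend on $\ell$, $p$ or $\mu$. So we can fix $\ell$ and $\eps$ such that $D_{\mu,i\kappa}-E$ is injective for all such $\mu$ and all $E\in[0,\eps]$. Being elliptic of index zero, it is invertible. By the analytic Fredholm theorem, the set of $z$ for which $E$ is an eigenvalue of $D_{\mu,z}$ is discrete.

Now $D_\mu$ is the direct integral of the operators $D_{\mu,s}$, $0\le s<2\pi/p$. They form an analytic family of self-adjoint operators with compact resolvent, so their eigenvalues and eigenfunctions can be chosen analytic in $s$. A non-constant eigenvalue branch contributes absolutely continuous spectrum, and a constant one contributes an eigenvalue. We have just seen that no constant branch lies in $[0,\eps]$.

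$(ii)$ Consider the form $\|df-2\pi i\mu_0f\zeta_0\|^2$ on the cell $\Sigma_0$ with Neumann boundary conditions. Its lowest eigenvalue is continuous in $\mu_0$. It is positive for $\mu_0\notin\ZZ$, since $\Sigma_0$ contains a loop that crosses $\beta$ once. We decrease $\eps$ so that it is smaller than the minimum of this eigenvalue over $\mu_0\in[\frac14,\frac34]$. For $\mu\in\Phi_{1/2}$, all but finitely many $\mu_m$ lie in $[\frac14,\frac34]+\ZZ$. The assertion follows by Neumann bracketing.

$(iii)$ By Lemma~\ref{LB}, the lowest eigenvalue of $B_s$ on $\Sigma$ takes all values in $[0,c_1\pi^2]$. Hence the spectrum of $D_0$ contains this interval, and we may assume $\eps\le c_1\pi^2$. For $\mu\in\Phi_0$, a gauge transformation gives $\mu_m\to0$. We move compactly supported approximate eigenfunctions of $D_0$ by high powers of $\delta$ and obtain approximate eigenfunctions of $D_\mu$.
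\end{proof}

\begin{Proposition}\label{Psc}
Let $\ell$ and $\eps$ be as in Lemma~$\ref{Lthree}$. For all $\mu$ in a dense $G_\delta$-subset of $\Phi$, the singular continuous spectrum of $D_\mu$ contains $[0,\eps]$.
\end{Proposition}
\begin{proof}
For $f$ in the common core $C_c^\infty(\tilde\Sigma)$, the vector $D_\mu f$ depends continuously on $\mu\in\Phi$. Hence $\mu\mapsto D_\mu$ is continuous in the strong resolvent sense. For such a family over a complete metric space, Simon \cite[Theorems~1.1--1.3]{Si} proved that each of the following conditions defines a $G_\delta$-set: there is no eigenvalue in $[0,\eps]$; there is no absolutely continuous spectrum in $(0,\eps)$; the spectrum contains $[0,\eps]$. By Lemma~\ref{Lthree}, these sets contain $\Phi_{\rm per}$, $\Phi_{1/2}$ and $\Phi_0$, respectively. By Baire's theorem, their intersection is a dense $G_\delta$-set. On this set, the spectrum fills $(0,\eps)$ and is purely singular continuous there.
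\end{proof}

\begin{Remark}
The operators $D_\mu$ are geometric relatives of the one-dimensional Schr\"odinger operators whose potential is generated by a hyperbolic toral automorphism, see, e.g.,~\cite{BS}. It matters that the fibres of $M_\theta$ are compact. For this reason, individual operators $D_\mu$ occur as direct summands in~\eqref{dectheta}, and their spectral measures are not averaged over $\mu$.
\end{Remark}

\section{Summary}\label{S8}
Let $M$ be a compact Lorentzian manifold that is locally isometric to a solvable symmetric space. Then $M=\Gamma\backslash X_S$, and Proposition~\ref{Pbasic} provides a finite cover $M'$ with a basic fundamental group. If this group is of type III, then the spectral resolution on $M'$ is given by Proposition~\ref{PIII}. Otherwise, we form the groups $U\subset L$ and the subspace $\fm$ from~\eqref{m}, and we decompose the right regular representation of $L$ as in Lemma~\ref{Lreg}. Each $\pi\in\Pi$ determines a closed subgroup $\Delta\subset\RR$, a number $c$, and a linear form $\xi$ if $c=0$ or a representation $\sigma'$ of $U'$ if $c\ne0$.

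\begin{Theorem}\label{TA}
Let $M$ be a compact Lorentzian manifold that is locally isometric to a solvable symmetric space.
\begin{enumerate}\itemsep=0pt
\item[$1.$] The wave operator is essentially self-adjoint on $C^\infty(M)$. It has no singular continuous spectrum, and each eigenspace is spanned by smooth functions.
\item[$2.$] For types {\rm I} and {\rm II}, we have $L^2(M')=\bigoplus_{\pi\in\Pi}\cH(\pi)$, and $\Box$ acts on $\cH(\pi)$ as follows.
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{l|l}
\hline
$c=0$ & multiplication by $|\xi\circ E_u^{-1}|^2$ on $L^2(\RR/\Delta)$\\ \hline
$c\ne0$, $\Delta=\{0\}$ & absolutely continuous with spectrum $\RR$\\ \hline
$c\ne0$, $\Delta\cong\ZZ$, $\sigma'_*(\fm)\ne0$ & absolutely continuous with spectrum $\RR$\\ \hline
$c\ne0$, $\Delta=\RR$, $\sigma'_*(\fm)\ne0$ & absolutely continuous\\ \hline
$c\ne0$, $\Delta\ne\{0\}$, $\sigma'_*(\fm)=0$ & pure point with the eigenvalues~\eqref{ev}\\ \hline
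\end{tabular}
\end{center}
\item[$3.$] The wave operator of $M$ has pure point spectrum if and only if a finite cover of $M$ has a timelike Killing field. In this case, the universal cover of $M$ is the Minkowski space or the product of an oscillator group and a Euclidean space.
\end{enumerate}
\end{Theorem}

\begin{Theorem}\label{TB}
There is a compact four-dimensional manifold with a family of Lorentzian metrics $g_\theta$, $\theta\in\RR^2$, that are locally isometric to $\RR^{1,1}\times\mathbf H$ and have essentially self-adjoint wave operators with the following properties.
\begin{enumerate}\itemsep=0pt
\item[$1.$] For $\theta\in\QQ^2$, the singular continuous spectrum is empty.
\item[$2.$] There is $\eps>0$ such that, for all $\theta$ in a dense $G_\delta$-set, the singular continuous spectrum contains the intervals
\begin{gather*}
4\pi^2\big(k_1^2-\tfrac13k_2^2\big)+[0,\eps],\qquad k\in\ZZ^2\setminus\{0\}.
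\end{gather*}
\end{enumerate}
Moreover, in every dimension $\ge5$ there is a compact locally-symmetric Lorentzian manifold whose wave operator is essentially self-adjoint and has singular continuous spectrum equal to~$\RR$.
\end{Theorem}

\begin{Remark}\quad
\begin{enumerate}\itemsep=0pt
\item For solvable Lorentzian symmetric spaces and compact quotients, Theorem~\ref{TA} gives affirmative answers to the analogues of the questions on self-adjointness and on smooth eigenfunctions in \cite[Chapter~1]{KK2}. By Example~\ref{E2}, non-zero eigenvalues need not exist.
\item A self-adjoint operator whose spectrum is a discrete set has pure point spectrum. So the discrete spectra found in~\cite{FK} have no counterpart on Cahen--Wallach spaces other than oscillator groups. In dimension three, every compact quotient of a Cahen--Wallach space would have continuous spectrum, and in dimension four $\Osc_1$ is the only possible exception.
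\end{enumerate}
\end{Remark}

\begin{proof}[Proof of Theorem~\ref{TA}]
The first assertion is Corollary~\ref{Cesa}. The second one combines~\eqref{dec} with Propositions~\ref{PH0} and~\ref{PH1}. One direction of the third assertion is Proposition~\ref{Prig}. Conversely, let $T$ be a timelike Killing field on a finite cover of $M$. For large $C$, the symmetric operator $\Box-CT^2$ is elliptic, and it commutes with $\Box$. Its eigenspaces are finite-dimensional, consist of smooth functions and span $L^2$. We diagonalise $\Box$ on each of them and average over the fibres of the cover. This gives eigenfunctions that span $L^2(M)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TB}]
We take the manifolds $M_\theta$ with $\ell$ and $\eps$ as in Lemma~\ref{Lthree}, and we use~\eqref{dectheta}. If $\theta\in\QQ^2$, then all sequences $\mu(k,\theta)$ lie in $\Phi_{\rm per}$, and the first assertion follows from Lemma~\ref{Lthree}$(i)$. For each $k\ne0$, the preimage of the set from Proposition~\ref{Psc} under the isomorphism $\theta\mapsto\mu(k,\theta)$ is a dense $G_\delta$-set. On the intersection of these countably many sets, the second assertion holds.

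Fix $\theta$ in this intersection and take the product of $M_\theta$ with a circle of length $2^{-1/4}$. The wave operator of the product is the direct sum of the operators $\Box_{M_\theta}+4\pi^2\sqrt2\,j^2$, $j\in\ZZ$. Hence its singular continuous spectrum contains the intervals
\begin{gather*}
4\pi^2\big(k_1^2-\tfrac13k_2^2+\sqrt2\,j^2\big)+[0,\eps],\qquad k\ne0,\quad j\in\ZZ.
\end{gather*}
The ternary form in the brackets is non-degenerate, indefinite and not proportional to a rational form. By Margulis' solution of the Oppenheim conjecture, its values on $\ZZ^3$ are dense in $\RR$, see~\cite{DM}. They remain dense if we omit the discrete set of values with $k=0$. Thus the intervals cover $\RR$. Products with further circles give examples in all higher dimensions.
\end{proof}

\end{document}
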